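\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FT}{\mathbb{F}_p[\![T]\!]}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{\textsc{On the relations of unramified pro-$p$ Galois groups\\ over cyclotomic $\Z_p$-extensions}}
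\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $p$ be a prime, let $K_\infty$ be the cyclotomic $\Z_p$-extension of a number field $K$, and let $G(K_\infty)$ be the Galois group of the maximal unramified pro-$p$-extension of $K_\infty$. This group is finitely generated exactly when Iwasawa's $\mu$-invariant vanishes, and it has been asked whether it is always finitely presented. We answer this question in the negative for every $p$. In fact, for each finite abelian group $A$ of order divisible by $p$, the group $G(K_\infty)$ is finitely generated and not finitely presented for almost all fields $K$ with $\Gal(K/\Q)\cong A$. For cyclic fields of degree $p$ satisfying an explicit power residue condition, we determine the module of relations. We give numerical examples among real and imaginary quadratic fields.
\end{abstract}

\section{Introduction and notations}

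For a prime $p$ and a number field $K$, the $p$-class field towers of the layers of the cyclotomic $\Z_p$-extension $K_\infty/K$ make up the maximal unramified pro-$p$-extension $L(K_\infty)$ of $K_\infty$. Its Galois group $G(K_\infty)$ sits in an exact sequence
$$1\to G(K_\infty)\to \cH_K\to \Gamma_K\to 1,$$
where $\cH_K=\Gal(L(K_\infty)/K)$ and $\Gamma_K=\Gal(K_\infty/K)$. The group $\cH_K$ is finitely presented (see \cite{Sa}). The abelianization of $G(K_\infty)$ is the classical Iwasawa module, so $G(K_\infty)$ is finitely generated if and only if the $\mu$-invariant of $K$ is zero. This is conjectured for all $K$, and it is a theorem of Ferrero and Washington (\cite{FW}) when $K/\Q$ is abelian.

The next finiteness question belongs to the non-abelian Iwasawa theory developed by Ozaki (\cite{Oz}) and Mizusawa: \emph{is $G(K_\infty)$ always finitely presented as a pro-$p$ group?} (See \cite{Mi1}, \cite{Mi2}.) The analogy with function fields points to a positive answer, since the pro-$p$ fundamental group of a smooth projective curve over an algebraically closed field has at most one relation. So do the families in which $G(K_\infty)$ has been shown to be abelian or metacyclic (\cite{Ok}, \cite{Sh}, \cite{MO}, \cite{Mi2}). To our knowledge, no counterexample has been given. We prove here that the answer is negative for every $p$.

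More precisely, we introduce \emph{admissible} sets of places of $\Q$, which are defined by power residue conditions (Definition \ref{adm}). If $K$ is a tame cyclic field of degree $p$ which is ramified at every place of an admissible set, and has the corresponding signature, then $G(K_\infty)$ has cohomological dimension $2$ and
\begin{equation}\label{main}
H_2(G(K_\infty),\F_p)\cong \FT^{\,r_1+r_2}
\end{equation}
as a module over $\F_p[\![\Gamma_K]\!]\cong\FT$ (Theorem \ref{cyclic}). Thus $G(K_\infty)$ needs infinitely many relations. The failure of finite presentability is inherited by every Galois number field of the same kind (real or imaginary, when $p=2$) whose ramification indices at the primes of the set are divisible by $p$ (Corollary \ref{galois}). Admissible sets are plentiful, and we deduce that \emph{$G(K_\infty)$ is finitely generated but not finitely presented for almost all abelian fields with a given Galois group of order divisible by $p$, and for almost all cyclotomic fields} (Theorem \ref{density}). These results are unconditional.

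The method is to show that $\cH_K$ has cohomological dimension $2$ and positive Euler characteristic. When $\mu=0$, the groups $H_0$ and $H_1$ of $G(K_\infty)$ are finite, and the Euler characteristic has to appear as the rank of $H_2$ (Proposition \ref{euler}). For discrete groups, kernels of maps to $\Z$ with infinitely generated homology go back to Stallings (\cite{St}). The bound on the cohomological dimension amounts to the injectivity of a matrix of Fox derivatives, which we test after codescent to smaller and smaller quotients.

The closest earlier results come from Labute's theory of mild groups (\cite{La}). Blondeau, Lebacque and Maire (\cite{BLM}) and Mizusawa (\cite{Mi3}) obtained cohomological dimension $2$ for analogues of $\cH_K$ in which ramification is allowed at a suitable nonempty set of tame primes. Applied to their examples of deficiency zero, the argument just described gives tamely ramified groups with infinitely many relations, but this property does not pass to unramified quotients. To reach the unramified case we work over $\Q$ with inertia groups of order $p$, in the manner of Fr\"ohlich and Koch (see \cite{Ko}, \cite{Mi3}). The resulting groups have torsion and so are not mild. Section \ref{initial} provides a substitute for mildness, using the comparison of Hilbert series familiar from \cite{An}, \cite{La} and \cite{Fo}. The idea that asphericity persists when ramified primes are added is due to Schmidt (\cite{Sc}).

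Fields of degree prime to $p$ are not reached in this way. In Section \ref{towers} we give a second criterion, in terms of the $p$-class field tower of $K$ itself. Vogel (\cite{Vo}) has recently found, by computer, imaginary quadratic fields whose $p$-class tower group has cohomological dimension $2$, and our criterion applies to one of them.

We end with examples. For instance, if $p=2$ and $K=\Q(\sqrt{-503139})$, then $G(K_\infty)$ has $12$ generators and infinitely many relations.

\subsection*{Notations}
The prime $p$ is arbitrary. ``Unramified'' includes the archimedean places, and presentations are taken in the category of pro-$p$ groups.

\medskip
\noindent
\begin{tabular}{lp{10.3cm}}
$K_\infty$, $K_n$ & cyclotomic $\Z_p$-extension of $K$ and its $n$-th layer;\\
$r_1$, $r_2$ & numbers of real and complex places of $K$;\\
$L(k)$, $G(k)$ & maximal unramified pro-$p$-extension of a field $k\subset\overline{\Q}$, and $\Gal(L(k)/k)$;\\
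$H^i(G)$, $H_i(G)$ & cohomology and homology of $G$ with coefficients in $\F_p$;\\
$d(G)$, $r(G)$ & dimensions of $H^1(G)$ and $H^2(G)$;\\
$\Omega(G)$ & completed group algebra $\F_p[\![G]\!]$;\\
$M_G$ & coinvariants of a compact $\Omega(G)$-module $M$;\\
$[x,y]$ & $xyx^{-1}y^{-1}$ in a group, $xy-yx$ in an algebra.
\end{tabular}

\medskip
A pro-$p$ group $G$ is finitely presented if and only if $d(G)$ and $r(G)$ are finite. Modules are left modules unless otherwise stated. If $N$ is a closed subgroup of $G$, then $\Omega(G)$ is a topologically free $\Omega(N)$-module on either side. In particular, if $g\in G$ has infinite order, then right multiplication by $g-1$ is injective on $\Omega(G)$.

\section{Background}\label{background}

We first recall the complexes attached to presentations, and then describe the Galois groups to which they will be applied.

Let $\cG$ be the quotient of the free pro-$p$ group $F$ on finitely many generators $x_j$ by finitely many relators $\rho_i$, and put $\Omega=\Omega(\cG)$. The Fox derivative $\dd:F\to\bigoplus_j\Omega e_j$ is the continuous map with $\dd x_j=e_j$ and $\dd(gh)=\dd g+g\,\dd h$. Lyndon's sequence
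\begin{equation}\label{lyndon}
\bigoplus_i\Omega f_i\to\bigoplus_j\Omega e_j\to\Omega\to\F_p\to0,\qquad f_i\mapsto \dd\rho_i,\quad e_j\mapsto x_j-1,
\end{equation}
is exact (see \cite[Chapter V, \S6]{NSW}). If $x,y\in F$ commute in $\cG$, then
\begin{equation}\label{fox}
\dd[x,y]=(x-1)\,\dd y-(y-1)\,\dd x.
\end{equation}

We shall mostly meet presentations of the following shape, where $I$ is a finite set, $I^f\subseteq I$, and $y_\ell,\rho\in F$:
\begin{equation}\label{shape}
\cG=\big\langle\, x_0,\ x_v\ (v\in I)\ \big|\ x_v^p\ (v\in I),\ \ [x_\ell,y_\ell]\ (\ell\in I^f),\ \ \rho\,\big\rangle.
\end{equation}
Put $\xi_v=x_v-1$ and, for $v\in I$, $M_v=\Omega/\Omega\xi_v^{p-1}$. Set
$$P_1=\Omega e_0\oplus\bigoplus_{v\in I}M_ve_v,\qquad P_2=\Omega f_0\oplus\bigoplus_{\ell\in I^f}M_\ell f_\ell.$$
Since $\dd(x_v^p)=\xi_v^{p-1}e_v$, the sequence (\ref{lyndon}) gives an exact sequence
\begin{equation}\label{complex}
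P_2\stackrel{\partial}{\longrightarrow}P_1\to\Omega\to\F_p\to0,\qquad
\partial f_0=\dd\rho,\quad \partial f_\ell=\xi_\ell\,\dd y_\ell-(y_\ell-1)e_\ell.
\end{equation}
The map $\partial$ is well defined because $\xi_\ell^p=0$ and $\xi_\ell$ commutes with $y_\ell$ in $\Omega$.

\begin{defi}
A \emph{tame set} is a finite set $I$ consisting of primes congruent to $1$ modulo $p$ and possibly, if $p=2$, of the place $\infty$. We put $I^f=I\setminus\{\infty\}$. Let $L_I$ be the maximal pro-$p$-extension of $\Q_\infty$ which is unramified outside $I$ and has ramification indices at most $p$ above $I$. We set $\cG_I=\Gal(L_I/\Q)$.
\end{defi}

For each prime $q\equiv1\pmod p$ choose a nonzero homomorphism $\lambda_q:\Z_q^\times\to\F_p$. Choose also a nonzero homomorphism $\lambda_0:\Q_p^\times\to\F_p$ which kills $p$ and the roots of unity. These maps are unique up to scalars. For $p=2$ let $\lambda_\infty:\mathbb{R}^\times\to\F_2$ be the sign. Finally put
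$$u=p\ \text{ if $p$ is odd},\qquad u=-1\ \text{ if $p=2$}.$$
The next proposition is a variant of Koch's presentation (compare \cite[\S3]{Mi3}).

\begin{prop}\label{koch}
Let $I$ be a tame set. Then $\cG_I$ has a presentation (\ref{shape}) in which $x_v$ generates an inertia group at $v\in I$, the element $y_\ell$ is a corresponding lift of Frobenius, and, for some $w\in F$,
$$\rho=[x_0,w]\ \text{ if $p$ is odd},\qquad \rho=w\ \text{ if $p=2$}.$$
The elements $x_0$ and $w$ lift the local Artin symbols at $p$ of a unit and of $u$, respectively. In $\Gamma_\Q$, the element $w$ is trivial, while $x_0$ and the $y_\ell$ have infinite order. The classes $X_v,Y_\ell,W$ of $x_v,y_\ell,w$ in $F/F^p[F,F]$ satisfy
\begin{equation}\label{linking}
-W=\sum_{v\in I\cup\{0\}}\lambda_v(u)X_v,\qquad
-Y_\ell\equiv\sum_{v\in I\cup\{0\},\ v\ne\ell}\lambda_v(\ell)X_v\pmod{X_\ell,\,W}.
\end{equation}
\end{prop}
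\begin{proof}
Let $\Pi$ be the Galois group of the maximal pro-$p$-extension of $\Q$ unramified outside $I\cup\{p\}$, and let $D_v$ be the Galois group of the maximal pro-$p$-extension of $\Q_v$. For $v\in I$ let $x_v$ be a generator of inertia which lifts the symbol of a unit with $\lambda_v=1$. Let $x_0\in D_p$ lift the symbol of a unit with $\lambda_0=1$, namely of $5$ if $p=2$. The id\`ele class group of $\Q$ is $(\mathbb{R}^\times\times\prod_q\Z_q^\times)/\{\pm1\}$, so $x_0$ and the $x_v$ form a minimal system of generators of $\Pi$.

By \cite[Theorem 11.3]{Ko}, the kernel of $H^2(\Pi)\to\bigoplus_{v\in I\cup\{p\}}H^2(D_v)$ embeds in the dual of the group of classes in $\Q^\times/\Q^{\times p}$ which have all valuations divisible by $p$ and are locally trivial on $I\cup\{p\}$. That group is trivial, since $-1$ is not a square in $\Q_2$. The summand at $p$ may be omitted: for odd $p$ it is zero, and for $p=2$ one uses the reciprocity law for the Brauer group. Hence $\Pi$ is defined by the local relations $y_\ell x_\ell y_\ell^{-1}=x_\ell^{\ell}$ for $\ell\in I^f$, together with $x_\infty^2=1$ if $\infty\in I$.

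To pass from $\Pi$ to $\cG_I$ we kill the $x_\ell^p$, which turns the relation at $\ell$ into $[x_\ell,y_\ell]=1$. We also kill the inertia at $p$ over $\Q_\infty$. This is the kernel $N_p$ of the map from $D_p$ onto the group $\Z_p^2$ of the compositum of the unramified and cyclotomic $\Z_p$-extensions of $\Q_p$.

If $p$ is odd, then $D_p$ is free on $x_0$ and a lift $w$ of the symbol of $p$, so $N_p$ is normally generated by $[x_0,w]$. If $p=2$, then $D_2=\langle a,b,c\mid a^2b^4[b,c]\rangle$ by \cite{Se}, and we take $w=ab^2$. It has order $2$ in $D_2^{\mathrm{ab}}$, so it lifts the symbol of $-1$ and lies in $N_2$. Killing $w$ gives $\langle b,c\mid[b,c]\rangle\cong\Z_2^2$, so $w$ normally generates $N_2$.

The assertions about $\Gamma_\Q$ follow from the description of the Artin map for cyclotomic fields. Finally, (\ref{linking}) is the product formula for the principal id\`eles $u$ and $\ell$.
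\end{proof}

\section{Conditions for infinitely many relations via Galois codescent}

The following lemma allows us to test injectivity on coinvariants.

\begin{lemma}\label{codescent}
Let $\cH$ be a pro-$p$ group, $N$ a closed normal subgroup, and $f:P\to P'$ a homomorphism of finitely generated free $\Omega(\cH)$-modules. If $f_N:P_N\to P'_N$ is injective, then so is $f$.
\end{lemma}
\begin{proof}
An injection of compact $\F_p$-vector spaces has a continuous retraction. As $P'$ is projective over $\Omega(N)$, a retraction of $f_N$ lifts to a continuous $\Omega(N)$-linear map $g:P'\to P$. Then $h=\mathrm{id}-gf$ sends $P$ into the closure of $\mathfrak{a}P$, where $\mathfrak{a}$ is the augmentation ideal of $\Omega(N)$. An element of $\ker f$ is fixed by $h$. It therefore lies in the closure of $\mathfrak{a}^nP$ for every $n$, and is zero.
\end{proof}

\begin{remark}\label{graded}
The same proof applies to a graded map between free, nonnegatively graded modules over a connected graded $\F_p$-algebra. Such a map is injective if it is injective modulo the augmentation ideal.
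\end{remark}

Next we show that finite presentability descends in Galois extensions.

\begin{prop}\label{down}
Let $K'/K$ be a finite Galois extension of number fields. If $p=2$, suppose that no real place of $K$ becomes complex in $K'$. If $G(K'_\infty)$ is finitely presented, then so is $G(K_\infty)$.
\end{prop}
\begin{proof}
The profinite group $\Pi=\Gal(L(K'_\infty)/K_\infty)$ contains $G(K'_\infty)$ as an open normal subgroup. By the Hochschild--Serre spectral sequence, $H^1(\Pi)$ and $H^2(\Pi)$ are finite. Inflation from the maximal pro-$p$ quotient $\Pi(p)$ is injective in degrees $1$ and $2$, so $\Pi(p)$ is finitely presented.

Since $L(K_\infty)\subseteq L(K'_\infty)$, the group $G(K_\infty)$ is the quotient of $\Pi(p)$ by all inertia groups. The archimedean ones have trivial image in $\Pi(p)$. The others are finite, as they embed in $\Gal(K'_\infty/K_\infty)$. They are trivial except above the primes ramified in $K'/K$, and these primes are finitely decomposed in $K_\infty$. Thus only finitely many relations have to be added.
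\end{proof}

We can now state the condition which will produce infinitely many relations.

\begin{prop}\label{euler}
Let $K$ be a number field. Suppose that there is an exact sequence
$$0\to P_2\to P_1\to P_0\to\F_p\to0$$
with $P_j$ finitely generated and free over $\Omega(\cH_K)$, and that $\chi=\rk P_0-\rk P_1+\rk P_2$ is positive. Then $\cd G(K_\infty)=2$, and $H_2(G(K_\infty))$ is a free $\FT$-module of rank at least $\chi$. The rank equals $\chi$ if the $\mu$-invariant of $K$ vanishes. In any case $G(K_\infty)$ is not finitely presented.
\end{prop}
\begin{proof}
Put $G=G(K_\infty)$. The sequence is a projective resolution over $\Omega(G)$, so $\cd G\le2$ and the complex $(P_\bullet)_G$ computes $H_\bullet(G)$. The module $(P_j)_G$ is free of rank $\rk P_j$ over the discrete valuation ring $\Omega(\Gamma_K)\cong\FT$. Hence its submodule $H_2(G)\subseteq(P_2)_G$ is free. As $H_0(G)=\F_p$ has rank $0$, we get $\rk H_2(G)=\chi+\rk H_1(G)$. If $\mu=0$, then $H_1(G)$ is finite.
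\end{proof}

\section{Conditions for exactness via initial forms}\label{initial}

This section is purely group theoretic. We consider a group $\cG$ given by (\ref{shape}), with index sets now called $J^f\subseteq J$ and with last relator $\rho=w$. Let $X_v,Y_\ell,W$ be the classes of $x_v,y_\ell,w$ in $E=F/F^p[F,F]$.

Suppose that $J$ is partitioned into nonempty sets $J_1,\dots,J_m$, with $m\ge1$, and write $a(v)=a$ if $v\in J_a$. Let $\varphi$ be the linear map from $E$ to the vector space with basis $U_1,\dots,U_m$ such that $\varphi(X_0)=0$ and $\varphi(X_v)=U_{a(v)}$. Throughout the section we assume:
\begin{itemize}
\item[(C1)] $\varphi(W)=0$, and $\varphi(Y_\ell)=0$ for all $\ell\in J^f$;
\item[(C2)] for each $a$, the elements $W$, $Y_\ell$ $(\ell\in J_a\cap J^f)$ and $X_v$ $(v\in J_a)$ are linearly independent in $E$.
\end{itemize}

Our goal is the injectivity of $\partial$ in (\ref{complex}), and we start with its graded analogue. Let $B$ be the quotient of the tensor algebra of $E$ by the two-sided ideal generated by $W$, the $X_v^p$ $(v\in J)$ and the $[X_\ell,Y_\ell]$ $(\ell\in J^f)$. Put $N_v=B/BX_v^{p-1}$ and
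$$Q_1=Be_0\oplus\bigoplus_{v\in J}N_ve_v,\qquad Q_2=Bf_0\oplus\bigoplus_{\ell\in J^f}N_\ell f_\ell.$$
Here $e_0$, the $e_v$ and $f_0$ have degree $1$, and the $f_\ell$ have degree $2$. Let $\dd:E\to Q_1$ be the linear map with $\dd X_v=e_v$ for $v\in J\cup\{0\}$.

\begin{lemma}\label{gradedexact}
The sequence
$$0\to Q_2\stackrel{\delta}{\longrightarrow}Q_1\to B\to\F_p\to0,$$
where $e_v\mapsto X_v$, $\delta f_0=\dd W$ and $\delta f_\ell=X_\ell\,\dd Y_\ell-Y_\ell e_\ell$, is exact. Moreover, if $v\in J$ and $b\in B$ satisfy $bX_v^{p-1}=0$, then $b\in BX_v$.
\end{lemma}
\begin{proof}
Write $B=\mathcal{T}/\mathfrak{r}$, where $\mathcal{T}$ is the tensor algebra, with augmentation ideal $\mathcal{T}_+$. The free $B$-module on $e_0$ and the $e_v$ is $\mathcal{T}_+/\mathfrak{r}\mathcal{T}_+$. The kernel of its map to $B$ is $\mathfrak{r}/\mathfrak{r}\mathcal{T}_+$, which is generated as a left module by the defining relations. This proves exactness except at $Q_2$.

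Let $C=\F_p\langle U_1,\dots,U_m\rangle/(U_1^p,\dots,U_m^p)$, the variables being noncommuting. By (C1), $\varphi$ extends to a surjection $B\to C$. The algebras $B$ and $C$ are the restricted enveloping algebras of the graded restricted Lie algebras $\mathfrak{g}$ and $\mathfrak{c}$ with the same presentations. Let $\fn=\ker(\mathfrak{g}\to\mathfrak{c})$, with restricted enveloping algebra $\mathcal{U}$. Then $\F_p\otimes_{\mathcal{U}}B=C$.

For $v\in J$ we have $X_v\notin\fn$. We can thus choose a homogeneous ordered basis of $\mathfrak{g}$ which begins with a basis of $\fn$ and ends with $X_v$. The ordered monomials with exponents less than $p$ form a basis of $B$ (\cite[Chapter V, \S7]{Ja}). Since $X_v^p=0$, this proves the last assertion of the lemma. It also shows that $B$ and $N_v$ are free graded $\mathcal{U}$-modules. By Remark \ref{graded}, it is enough to prove that $C\otimes_B\delta$ is injective.

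The words in the $U_a$ which contain no $U_a^p$ form a basis of $C$. Sorting them by their last letter, we obtain
\begin{equation}\label{last}
C=\F_p\oplus CU_1\oplus\dots\oplus CU_m,\qquad \{c\in C: cU_a=0\}=CU_a^{p-1}.
\end{equation}
Write $W=\sum_vw_vX_v$ and $Y_\ell=\sum_vy_{\ell v}X_v$. Let $z=cf_0+\sum_\ell c_\ell f_\ell$, with $c,c_\ell\in C$, lie in the kernel of $C\otimes_B\delta$. As $\varphi(Y_\ell)=0$, the coefficient of $e_v$ in the image of $z$ is
$$b_v=w_vc+\sum_\ell y_{\ell v}\,c_\ell U_{a(\ell)}.$$
Thus $b_0=0$, and $b_v\in CU_{a(v)}^{p-1}\subseteq CU_{a(v)}$ for $v\in J$.

Decompose $c=\varepsilon+\sum_ac^{(a)}$ according to (\ref{last}). The constant terms of the $b_v$ give $\varepsilon W=0$, so $\varepsilon=0$ by (C2). Now fix $a$. The components of the $b_v$ in $CU_a$ give
$$w_vc^{(a)}+\sum_{\ell\in J_a\cap J^f}y_{\ell v}\,c_\ell U_a=0\qquad\text{for all }v\in(J\cup\{0\})\setminus J_a.$$
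By (C2), the vectors $(w_v)_v$ and $(y_{\ell v})_v$ occurring here are linearly independent over $\F_p$. Hence $c^{(a)}=0$ and $c_\ell U_a=0$. It follows that $c=0$ and, by (\ref{last}), that $c_\ell\in CU_{a(\ell)}^{p-1}$ for all $\ell$. This means that $z=0$.
\end{proof}

Let $\fm$ be the augmentation ideal of $\Omega=\Omega(\cG)$, and filter $\Omega$ and the $M_v$ by the powers of $\fm$. The relations of $\cG$ show that $X_v\mapsto\xi_v$ defines surjections $B\to\gr\Omega$ and $N_v\to\gr M_v$.

\begin{lemma}\label{lowdegree}
If $B\to\gr\Omega$ is bijective in degrees less than $n$, then so is $N_v\to\gr M_v$ for every $v\in J$.
\end{lemma}
\begin{proof}
Let $\eta\in\Omega\xi_v^{p-1}$ have $\fm$-adic order $k<n$. We must show that its initial form lies in $BX_v^{p-1}$. Write $\eta=\omega\xi_v^{p-1}$, with $\omega$ of the largest possible order $j$, and let $b\in B_j$ be the initial form of $\omega$. Clearly $j+p-1\le k$.

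If the inequality were strict, then $bX_v^{p-1}=0$, so $b\in BX_v$ by Lemma \ref{gradedexact}. Subtracting a suitable element of $\Omega\xi_v$ from $\omega$ would then raise its order without changing $\eta$, a contradiction. So $j+p-1=k$, and the initial form of $\eta$ is $bX_v^{p-1}$.
\end{proof}

\begin{theorem}\label{exact}
Under the conditions (C1) and (C2), the map $\partial:P_2\to P_1$ is injective.
\end{theorem}
\begin{proof}
Filter $P_1$ and $P_2$ by
$$P_1^{(n)}=\fm^{n-1}P_1,\qquad P_2^{(n)}=\fm^{n-1}f_0\oplus\bigoplus_\ell\fm^{n-2}M_\ell f_\ell,$$
where $\fm^k=\Omega$ for $k\le0$. These filtrations are separated, with quotients of finite dimension, and $\partial$ respects them. The natural surjections $Q_j\to\gr P_j$ carry $\delta$ to $\gr\partial$.

We prove by induction on $n$ that $B_n\to\gr_n\Omega$ is bijective. This is clear for $n=0$. Assume it in degrees less than $n$. Since $P_1^{(n+1)}$ maps onto $\fm^{n+1}$, the sequence (\ref{complex}) gives an exact sequence
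$$P_2/P_2^{(n+1)}\to P_1/P_1^{(n+1)}\to\fm/\fm^{n+1}\to0.$$
By Lemma \ref{lowdegree}, the middle term has dimension $\sum_{k\le n}\dim(Q_1)_k$. The left term has dimension at most $\sum_{k\le n}\dim(Q_2)_k$. Using Lemma \ref{gradedexact}, we get
$$\dim\fm/\fm^{n+1}\ \ge\ \sum_{k\le n}\big(\dim(Q_1)_k-\dim(Q_2)_k\big)=\sum_{k=1}^n\dim B_k.$$
So the surjection $B_n\to\gr_n\Omega$ is bijective.

Lemma \ref{lowdegree} now gives $Q_j=\gr P_j$ for $j=1,2$. Hence $\gr\partial=\delta$ is injective, and therefore so is $\partial$.
\end{proof}

\section{A general criterion using power residues}

We first translate the conditions (C1) and (C2) into arithmetic.

\begin{defi}\label{adm}
A nonempty tame set $J$ is \emph{admissible} if it has a partition into nonempty sets $J_1,\dots,J_m$ such that, for each $a$:
\begin{itemize}
\item[(A1)] there is a cyclic field $k_a$ of degree $p$, ramified exactly at the places of $J_a$, in which every prime of $J^f\setminus J_a$ splits, and in which $p$ splits if $p$ is odd;
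\item[(A2)] the vectors $(\lambda_v(n))_{v\in(J\cup\{0\})\setminus J_a}$, for $n\in\{u\}\cup(J_a\cap J^f)$, are linearly independent over $\F_p$.
\end{itemize}
\end{defi}

These conditions do not depend on the normalization of the $\lambda_v$.

\begin{theorem}\label{cyclic}
Let $K$ be a cyclic field of degree $p$, unramified at $p$, and let $I$ be its set of ramified places. Suppose that $I$ contains an admissible set $J$, with $\infty\in J$ if $\infty\in I$. Then $G(K_\infty)$ is finitely generated, it has cohomological dimension $2$, and
$$H_2(G(K_\infty))\cong\FT^{\,r_1+r_2}.$$
In particular $G(K_\infty)$ is not finitely presented.
\end{theorem}
\begin{proof}
The extension $K_\infty/\Q_\infty$ has ramification index $p$ at all places above $I$, and is unramified elsewhere. Therefore $L(K_\infty)=L_I$. The group $\cH=\cH_K$ is the kernel of $\cG_I\to\Delta=\Gal(K/\Q)$, and each $x_v$ with $v\in I$ maps to a generator of $\Delta$.

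Consider the sequence (\ref{complex}) for the presentation of Proposition \ref{koch}. Over $\Omega(\cH)$, the ring $\Omega=\Omega(\cG_I)$ has the basis $1,\xi_v,\dots,\xi_v^{p-1}$, so $M_v$ is free of rank $p-1$. Thus $\Omega$, $P_1$ and $P_2$ are free over $\Omega(\cH)$, and the alternating sum of their ranks is
$$p-(p-1)(\#I-\#I^f)=r_1+r_2.$$
The $\mu$-invariant of $K$ vanishes by \cite{FW}. By Proposition \ref{euler}, it only remains to show that $\partial$ is injective, for some choice of the generators.

\smallskip
\emph{Step 1.} Let $\chi_a:\cG_I\to\F_p$ be a character which cuts out $k_a$. For $v\in I\cup\{0\}$ we have $\chi_a(x_v)\ne0$ exactly when $v\in J_a$. After rescaling the $x_v$ and the $\lambda_v$, we may assume that these nonzero values are $1$. After multiplying $y_\ell$ by a power of $x_\ell$, we may assume that $\chi_a(y_\ell)=0$ for $\ell\in J_a\cap J^f$. By (A1) we also have $\chi_a(y_\ell)=0$ for $\ell\in J^f\setminus J_a$. Moreover $\chi_a(w)=0$: for odd $p$ because $p$ splits in $k_a$, and for $p=2$ because $u$ is a unit and $k_a$ is unramified at $2$.

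Let $\cG'$ be the quotient of $\cG_I$ obtained by killing $w$ and the $x_\ell$ with $\ell\in I\setminus J$. It has a presentation of the kind studied in Section \ref{initial}, with index set $J$. The coordinates of $\varphi$ are the $\chi_a$, so (C1) holds. Condition (C2) follows from (A2) and (\ref{linking}). By Theorem \ref{exact}, the map $\partial':P'_2\to P'_1$ attached to $\cG'$ is injective. Note that $\cG'$ surjects onto $\Gamma_\Q$, so $x_0$ and all the $y_\ell$ have infinite order in $\cG'$.

\smallskip
\emph{Step 2.} Put $\Omega'=\Omega(\cG')$ and $\overline{P}_j=\Omega'\otimes_\Omega P_j$. Let $P''_j\subseteq\overline{P}_j$ be the sum of the summands indexed by $I\setminus J$. Each of them is a copy of $\Omega'$, and $\overline{P}_j/P''_j=P'_j$.

For $\ell\in I\setminus J$, the map $\overline\partial=\Omega'\otimes\partial$ sends $f_\ell$ to $-(y_\ell-1)e_\ell$. So it maps $P''_2$ injectively to $P''_1$. The induced map $P'_2\to P'_1$ is $\partial'$ if $p=2$. If $p$ is odd, then by (\ref{fox}) it is $\partial'$ preceded by right multiplication by $x_0-1$ on the coefficient of $f_0$. In both cases the induced map is injective. Hence $\overline\partial$ is injective too.

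\smallskip
\emph{Step 3.} Put $R=\Omega(\cG'\times\Delta)$ and $\widetilde{P}_j=R\otimes_\Omega P_j$. Let $\alpha=\sigma-1$, where $\sigma$ generates $\Delta$. The element $\alpha$ is central, $\alpha^p=0$, and $\widetilde{P}_j/\alpha\widetilde{P}_j=\overline{P}_j$.

For $v\in J$, the element $x_v$ has order $p$ in $\cG'$, since $X_v$ and $W$ are independent by (C2). So $\sigma$ and the image of $x_v$ generate a subgroup of order $p^2$ of $\cG'\times\Delta$. The ring $R$ is free over the group algebra of this subgroup, and therefore $R\otimes M_v=R/R\xi_v^{p-1}$ is free over $\F_p[\Delta]$. For $\ell\in I\setminus J$, on the other hand, $R\otimes M_\ell=R/\alpha^{p-1}R$.

Consequently, multiplication by $\alpha^k$ identifies $\alpha^k\widetilde{P}_j/\alpha^{k+1}\widetilde{P}_j$ with $\overline{P}_j$ for $0\le k\le p-2$, and with $\overline{P}_j/P''_j$ for $k=p-1$. These identifications commute with the differentials. By Step 2, the map $R\otimes\partial$ is injective on each of these quotients, so it is injective.

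Finally let $N$ be the kernel of $\cG_I\to\cG'\times\Delta$. As $R$ is free over $\Omega(\cG_I/N)$, the map $\partial_N$ is injective. Since $N\subseteq\cH$, Lemma \ref{codescent} shows that $\partial$ is injective.
\end{proof}

\begin{cor}\label{galois}
Let $K/\Q$ be a finite Galois extension and let $J$ be an admissible set. If $p=2$, suppose that $\infty\in J$ if and only if $K$ is imaginary. If $p$ divides the ramification index in $K$ of every prime of $J^f$, then $G(K_\infty)$ is not finitely presented.
\end{cor}
\begin{proof}
With the $\chi_a$ as above, let $k$ be the field cut out by $\chi_1+\dots+\chi_m$. It is ramified exactly at $J$. By Abhyankar's lemma and the hypothesis at infinity, $K'=Kk$ is an unramified extension of $K$, of degree $1$ or $p$. So $G(K'_\infty)$ is an open subgroup of $G(K_\infty)$.

If $G(K_\infty)$ were finitely presented, then $G(K'_\infty)$ would be too. The extension $K'/k$ is Galois. When $p=2$, either $K'$ is totally real or $k$ has no real place. By Proposition \ref{down}, $G(k_\infty)$ would be finitely presented, contradicting Theorem \ref{cyclic}.
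\end{proof}

It remains to construct admissible sets. We prescribe the symbols one prime at a time, as Labute does in \cite{La}.

\begin{lemma}\label{exist}
There is a countable family $\mathcal{C}$ of sets of odd primes congruent to $1$ modulo $p$, each of positive Dirichlet density, with the following property. A set of primes which meets every member of $\mathcal{C}$ contains an admissible set. If $p=2$, it also contains $J^f$ for some admissible set $J$ with $\infty\in J$.
\end{lemma}
\begin{proof}
\emph{Sets without $\infty$.} We look for three disjoint pairs $J_a=\{\ell_a,\ell'_a\}$, indexed by $a\in\Z/3\Z$, such that $\lambda_\ell(u)=1$ for all six primes $\ell$ and
\begin{equation}\label{pattern}
\lambda_0(\ell_a)=1,\quad\lambda_0(\ell'_a)=0,\qquad
\lambda_\ell(n)=\begin{cases}0&\text{if }n\in J_a,\ \ell\in J_{a+1},\\ 1&\text{if }n\in J_a,\ \ell\in J_{a-1}.\end{cases}
\end{equation}
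The Dirichlet character $\lambda_{\ell_a}-\lambda_{\ell'_a}$ then vanishes at $u$ and at the four other primes, so its field satisfies (A1). In the coordinates $(\lambda_0,\lambda_{\ell_{a+1}},\lambda_{\ell_{a-1}})$, the numbers $u,\ell_a,\ell'_a$ give the vectors $(0,1,1)$, $(1,0,1)$, $(0,0,1)$. So (A2) holds.

We choose the six primes successively, and check that at each stage the possible next primes $\ell$ form a set of positive density. Let $q$ run over the primes already chosen.

Suppose that $p$ is odd. The requirements on $\lambda_0(\ell)$ and the $\lambda_q(\ell)$ concern a Frobenius element in $\Q(\mu_{p^2\prod q})/\Q(\mu_p)$. Those on $\lambda_\ell(p)$ and the $\lambda_\ell(q)$ concern a Frobenius element in the Kummer extension of $\Q(\mu_p)$ generated by the $p$-th roots of $p$ and of the $q$. These numbers are independent modulo $p$-th powers. The two extensions are linearly disjoint, because $\Gal(\Q(\mu_p)/\Q)$ acts trivially on the first Galois group and by the cyclotomic character on the second. Chebotarev's theorem now applies.

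If $p=2$, the conditions say that $\ell_a\equiv3$ and $\ell'_a\equiv7\pmod 8$, and that the primes of $J_a$ are squares modulo those of $J_{a+1}$. The last case of (\ref{pattern}) then follows from quadratic reciprocity. At each stage these are compatible congruence conditions on $\ell$.

\emph{Sets with $\infty$, for $p=2$.} Take $J_1=\{\infty,\ell_1\}$, $J_2=\{\ell_2,\ell'_2\}$ and $J_3=\{\ell_3,\ell'_3\}$, where
\begin{equation}\label{pattern2}
\begin{gathered}
(\ell_1,\ell_2,\ell'_2,\ell_3,\ell'_3)\equiv(3,3,7,5,1)\pmod 8,\\
\Big(\frac{n}{\ell_1}\Big)=1\quad(n\in J_2\cup J_3),\qquad \Big(\frac{n}{\ell}\Big)=-1\quad(n\in J_3,\ \ell\in J_2).
\end{gathered}
\end{equation}
Again these are compatible congruence conditions at each stage. By quadratic reciprocity, the fields $\Q(\sqrt{-\ell_1})$, $\Q(\sqrt{\ell_2\ell'_2})$ and $\Q(\sqrt{\ell_3\ell'_3})$ satisfy (A1). The following table verifies (A2).
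$$\begin{array}{c|c|ccc}
a&\text{coordinates}&u&\ell_a&\ell'_a\\ \hline
1&(\lambda_0,\lambda_{\ell_2})&(0,1)&(1,1)&\\
2&(\lambda_0,\lambda_\infty,\lambda_{\ell_3})&(0,1,0)&(1,0,1)&(0,0,1)\\
3&(\lambda_0,\lambda_\infty,\lambda_{\ell_2})&(0,1,1)&(1,0,1)&(0,0,1)
\end{array}$$

We take for $\mathcal{C}$ the sets of possible next primes, for all partial choices in these constructions.
\end{proof}

We can now prove the main result of the paper. In a family of abelian fields, ``almost all'' means that the proportion among the fields of conductor at most $x$ tends to $1$ as $x\to\infty$.

\begin{theorem}\label{density}
Let $p$ be any prime.
\begin{enumerate}
\item[(a)] Let $A$ be a finite abelian group of order divisible by $p$. For almost all fields $K$ with $\Gal(K/\Q)\cong A$, the group $G(K_\infty)$ is finitely generated and not finitely presented.
\item[(b)] The same conclusion holds for $K=\Q(\mu_n)$, for all $n$ in a set of natural density $1$.
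\item[(c)] If $p$ is odd, then $\cd G(K_\infty)=2$ and $H_2(G(K_\infty))\cong\FT^{\,p}$ for almost all cyclic fields $K$ of degree $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Finite generation follows from \cite{FW}. Let $\mathcal{P}$ be a random set of odd primes, containing each $\ell$ independently with probability $\pi_\ell$. Suppose that $\pi_\ell\ge c/\ell$ for some $c>0$ and all large $\ell\equiv1\pmod p$. Then $\sum\pi_\ell$ diverges on every member of $\mathcal{C}$, so almost surely $\mathcal{P}$ meets them all. Let $\mathcal{E}_y$ be the event that the primes of $\mathcal{P}$ up to $y$ contain the sets provided by Lemma \ref{exist} (of both kinds, if $p=2$). It follows that the probability of $\mathcal{E}_y$ tends to $1$ as $y\to\infty$.

For (b), take $\pi_\ell=1/\ell$. For fixed $y$, the integers $n$ whose prime divisors satisfy $\mathcal{E}_y$ have density equal to the probability of $\mathcal{E}_y$. Corollary \ref{galois} applies to $\Q(\mu_n)$ for each of them, since $\ell-1$ divides the ramification index of a prime $\ell\mid n$.

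For (a) we use a theorem of Wood (\cite[\S1]{Wo}). When the surjections $\Gal(\overline{\Q}/\Q)\to A$ are ordered by conductor, their restrictions to the decomposition groups at finitely many odd primes are asymptotically independent, and each local homomorphism has probability proportional to the inverse of its conductor. Let $\pi_\ell$ be the resulting probability that $p$ divides the ramification index of $\ell$. If $\ell\equiv1\pmod p$ and $\ell\nmid\#A$, there are at most $\#A$ homomorphisms $\Z_\ell^\times\to A$. The nontrivial ones have conductor $\ell$, and at least one has order $p$. Hence $\pi_\ell\ge1/(\ell+\#A)$, and we conclude as before.

For (c), the same argument shows that almost every $K$ is ramified at all primes of some admissible set. If $K$ is unramified at $p$, Theorem \ref{cyclic} applies. Otherwise, removing the component at $p$ from a character of $K$ gives a field $K'$ to which that theorem applies, and $K'_1=K_1$. Then $H_2(G(K_\infty))$ is free of rank $p^2$ over $\Omega(\Gamma_{K_1})=\F_p[\![T^p]\!]$. It is therefore finitely generated and torsion-free over $\FT$, hence free of rank $p$.
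\end{proof}

\begin{remark}
This has a consequence for ordinary class field towers. We have $G(K_\infty)=\varprojlim G(K_n)$, and hence $H^2(G(K_\infty))=\varinjlim H^2(G(K_n))$. For the fields of Theorem \ref{density}, the number of relations $r(G(K_n))$ therefore tends to infinity with $n$, although the number of generators $d(G(K_n))$ stays bounded.
\end{remark}

\section{A criterion using class field towers}\label{towers}

In this section $K$ is a number field which does not contain $\mu_p$, and $s$ is the number of its primes above $p$. For $v\mid p$, let $\mathcal{D}_v\cong\Z_p^2$ be the Galois group of the compositum of the unramified and cyclotomic $\Z_p$-extensions of $K_v$. It maps onto a decomposition group in $\cH_K$. We need the following bound of Salle (\cite[Th\'eor\`emes 3.3 and 4.1]{Sa}, see also \cite[\S2]{Mi3}):
\begin{equation}\label{salle}
\dim\ker\Big(H^2(\cH_K)\to\bigoplus_{v\mid p}H^2(\mathcal{D}_v)\Big)\le d(\cH_K)-s+r_1+r_2-1.
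\end{equation}

\begin{theorem}\label{tower}
Suppose that $\mu_p\not\subset K$ and that
\begin{enumerate}
\item[(a)] $\cd G(K)=2$ and $r(G(K))-d(G(K))=r_1+r_2-1$;
\item[(b)] no prime above $p$ splits completely in $L(K)/K$.
\end{enumerate}
Then $G(K_\infty)$ has cohomological dimension $2$ and is not finitely presented. If the $\mu$-invariant of $K$ vanishes, then (\ref{main}) holds.
\end{theorem}
\begin{proof}
Put $n=d(\cH_K)$, and let $t$ be the right-hand side of (\ref{salle}). Write $\cH_K$ as a quotient of the free group $F$ of rank $n$. Let $x_v,y_v\in F$ lift the images of a generator of inertia and of a Frobenius element of $\mathcal{D}_v$. The image of $H_2(\mathcal{D}_v)$ in $H_2(\cH_K)$ is spanned by the class of the relator $[x_v,y_v]$. By (\ref{salle}), $\cH_K$ is thus defined by these $s$ commutators and $t$ further relators $\rho_1,\dots,\rho_t$, some of which may be trivial. Note that $1-n+s+t=r_1+r_2$.

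The group $G(K)$ is obtained by killing the $x_v$, so it is defined by the $s+t$ relators $x_v$ and $\rho_j$. Consider (\ref{lyndon}) for this presentation. Since $\cd G(K)=2$, the first map has projective image, so its kernel is a free direct summand. By (a), the Euler characteristic of $G(K)$ is $1-n+s+t$, so this kernel has rank $0$. In other words, the $\dd x_v$ and the $\dd\rho_j$ are linearly independent over $\Omega(G(K))$.

Now consider (\ref{lyndon}) for $\cH_K$, and take coinvariants under the kernel of $\cH_K\to G(K)$. By (\ref{fox}), $\dd[x_v,y_v]$ becomes $-(y_v-1)\,\dd x_v$. By (b), $y_v$ is nontrivial in the torsion-free group $G(K)$, so it has infinite order there. Hence the first map of the sequence is injective on coinvariants, and it is injective by Lemma \ref{codescent}. We conclude by Proposition \ref{euler}, with $\chi=r_1+r_2$.
\end{proof}

\section{Examples}

We apply the two criteria to quadratic fields. The first two examples require only Legendre symbols.

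\begin{example}
Let $p=2$ and $(\ell_1,\ell_2,\ell'_2,\ell_3,\ell'_3)=(3,19,7,13,97)$. The last four primes are congruent to $1$ modulo $3$. Both $13$ and $97$ are congruent to $-1$ modulo $7$, and their residues $13$ and $2$ modulo $19$ are not squares. So (\ref{pattern2}) holds, and Theorem \ref{cyclic} applies to
$$K=\Q(\sqrt{-503139}),\qquad 503139=3\cdot7\cdot13\cdot19\cdot97.$$
We get $H_2(G(K_\infty))\cong\F_2[\![T]\!]$. There are $1+2+1+1+8=13$ primes of $\Q_\infty$ dividing $503139$, so $G(K_\infty)^{\mathrm{ab}}\cong\Z_2^{12}$ by Ferrero's computation (\cite{Fe}). Thus $G(K_\infty)$ has $12$ generators and infinitely many relations.

By Corollary \ref{galois}, finite presentability also fails for every imaginary quadratic field whose discriminant is divisible by $503139$, and for $\Q(\mu_n)$ whenever $503139$ divides $n$.
\end{example}

\begin{example}
Let $p=2$, $J_1=\{3,7\}$, $J_2=\{59,47\}$ and $J_3=\{43,151\}$. Each pair is congruent to $(3,7)$ modulo $8$. We have
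$$3\equiv11^2,\ 7\equiv19^2\pmod{59},\qquad 3\equiv12^2,\ 7\equiv17^2\pmod{47},$$
$$59\equiv4^2,\ 47\equiv2^2\pmod{43},\qquad 59\equiv19^2,\ 47\equiv54^2\pmod{151},$$
and $43$ and $151$ are squares modulo $3$ and $7$. So (\ref{pattern}) holds. For the real field
$$K=\Q(\sqrt{3\cdot7\cdot43\cdot47\cdot59\cdot151})$$
we obtain $H_2(G(K_\infty))\cong\F_2[\![T]\!]^2$.
\end{example}

\begin{example}
Let $p=3$ and $K=\Q(\sqrt{-653329427})$. By \cite[Theorem D]{Vo}, $G(K)$ has cohomological dimension $2$. That result is computer-assisted, and this example is the only place where we rely on it. Shafarevich's inequalities $0\le r(G(K))-d(G(K))\le r_1+r_2-1$ (see \cite[Chapter 11]{Ko}) give the rest of condition (a) of Theorem \ref{tower}.

The prime $3$ splits in $K$, and the primes above it correspond to the binary quadratic form $f=(3,1,54444119)$ and its inverse. Composition and reduction give
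$$f^{10}=(3587,-423,45547),\quad f^{30}=(10081,2263,16329),\quad f^{40}=(2787,-2599,59211),$$
$$f^{70}=(2193,325,74491),\qquad f^{140}=(2193,-325,74491).$$
So $f^{70}$ has order $3$, and the primes above $3$ do not split completely in the Hilbert $3$-class field. Hence condition (b) holds. The group $G(K_\infty)$ is finitely generated by \cite{FW}, and $H_2(G(K_\infty))\cong\F_3[\![T]\!]$. Thus finite presentability can also fail when $p$ does not divide $[K:\Q]$.
\end{example}

\end{document}
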